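# Borel–Cantelli lemmas for recurrence from pair correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be Lipschitz, or have mild singularities, and suppose that its pair correlations decay exponentially for Lipschitz observables. For every positive function $\psi$, we prove that almost every $x$ satisfies $d(T^nx,x)<\psi(n)$ infinitely often exactly when $\sum_n\mu(B(x,\psi(n)))=\infty$. No expansion, conformality, distortion bound or regularity of the invariant measure is assumed. Under a thin-annuli condition we count the returns with an essentially square-root error. We also construct a continuous, exponentially mixing map with an Ahlfors regular invariant measure for which the dichotomy fails.

## 1. Introduction

Throughout, $(X,d)$ is a compact subset of a finite-dimensional normed space or of a compact connected smooth Riemannian manifold. The Borel map $T:X\to X$ preserves a Borel probability measure $\mu$. Balls are open. For $\psi:\mathbb N\to(0,\infty)$ put
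$$A_n=\{x:d(T^nx,x)<\psi(n)\},\qquad R(\psi)=\limsup_{n} A_n .$$

### Previous results

Hussain, Li, Simmons and Wang [HLSW] proved that
$$\mu(R(\psi))=\begin{cases}0&\text{if }\sum_n\psi(n)^\delta<\infty,\\ 1&\text{if }\sum_n\psi(n)^\delta=\infty.\end{cases}\tag{1}$$
They assume:

* **(I)** $\mu(B(x,r))\asymp r^\delta$ for $x\in X$ and $0<r\le1$, where $\delta>0$.
* **(II)** $|\mu(B\cap T^{-n}F)-\mu(B)\mu(F)|\le C\gamma^n\mu(F)$ for all balls $B$ and Borel sets $F$, where $\gamma<1$.

They also require $T$ to be piecewise $C^1$, expanding and conformal, with bounded distortion and a summability condition on cylinders.

Later work includes the following.

* Kleinbock and Zheng [KZ] allowed Lipschitz twists and slower mixing, still in a conformal setting. Kirsebom, Kunde and Persson [KKP] treated linear toral maps, and He and Liao [HL] treated non-conformal piecewise expanding maps.
* He [He] counted returns asymptotically. He assumes an $L^p$ density, exponential mixing for Hölder against $L^1$ observables, and conditions on the branches.
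* Counting formulas with error terms are known for piecewise linear expanding maps [LLSV] and for Gibbs measures on self-conformal sets [HuLV].
* Persson [P] and Rodriguez Sponheimer [RS] counted returns to balls whose measures decay slowly and regularly. Dolgopyat, Fayad and Liu [DFL] obtained logarithm laws under multiple exponential mixing.
* The strongest general counting theorem covering invertible maps is due to Persson and Rodriguez Sponheimer [PRS]. It assumes threefold exponential mixing, a short-return estimate, Frostman and thin-annuli bounds, and a decay rate for the targets. Their invertible examples are the hyperbolic automorphisms of $\mathbb T^2$.

The survey [HeLV, §3] notes that no simple example is known of an ergodic system with an Ahlfors regular measure for which the expected criterion fails.

### New results

Write $\mu(f)=\int f\,d\mu$, $\operatorname{Cov}(f,g)=\mu(fg)-\mu(f)\mu(g)$ and $\|f\|=\sup|f|+\operatorname{Lip}f$. Our two main hypotheses are these.

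* **(M)** There are $C,\tau>0$ such that $|\operatorname{Cov}(f,g\circ T^n)|\le Ce^{-\tau n}\|f\|\|g\|$ for all Lipschitz $f,g$ and all $n\ge1$.
* **(L)** There are a Borel set $X_0$ of full measure and a Borel function $L:X\to[1,\infty)$ with $\log L\in L^1(\mu)$ such that $d(Tx,Ty)\le L(x)d(x,y)$ for all $x,y\in X_0$.

Condition (II) implies (M), by Lemma 1. Unlike (II), condition (M) holds for many invertible maps.

Condition (L) holds for every Lipschitz map. It also holds if there is a closed set $S$ with $\log d(\cdot,S)\in L^1(\mu)$ such that $T$ is $Cd(x,S)^{-C}$-Lipschitz on $B(x,d(x,S)/2)$ for $x\notin S$. Thus discontinuities and unbounded derivatives are allowed.

**Theorem A.** *Assume (M) and (L). For every $\psi$, up to a null set,*
$$R(\psi)=\Big\{x:\sum_{n=1}^\infty\mu\big(B(x,\psi(n))\big)=\infty\Big\},\tag{2}$$
*and this set has measure $0$ or $1$. In particular, (1) holds if $\mu$ satisfies (I), or if $\mu$ is absolutely continuous with respect to volume on a $\delta$-dimensional manifold.*

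For counting we use a thin-annuli condition.

* **(A)** There are $\alpha\in(0,1]$ and $r_0>0$ such that, for almost every $x$, the function $r\mapsto\mu(B(x,r))$ is $\alpha$-Hölder on $[0,3r_0]$. The Hölder constant may depend on $x$.

This holds when $\mu$ has an $L^p$ density with $p>1$. It also follows from the Frostman and thin-annuli assumptions of [PRS]. Fix any $\varepsilon>0$ and put
$$\mathcal E(t)=(t+2)^{1/2}\log^{3/2+\varepsilon}(t+2).$$

**Theorem B.** *Assume (M), (L) and (A). Let $r_n:X\to[0,r_0]$ be any functions with a common Lipschitz constant, and put $\Phi_N(x)=\sum_{n\le N}\mu(B(x,r_n(x)))$. Then, for almost every $x$,*
$$\#\{n\le N:d(T^nx,x)<r_n(x)\}=\Phi_N(x)+O_x\big(\mathcal E(\Phi_N(x))\big).\tag{3}$$

One may take $r_n\equiv\psi(n)$. Balls of prescribed measure $M_n\to0$, as in [P, RS, PRS], are covered by the $1$-Lipschitz radii $r_n(x)=\min(r_0,\inf\{r:\mu(B(x,r))\ge M_n\})$. So, for maps satisfying (L), the threefold mixing, the short-return estimate and the decay rate in [PRS] are all unnecessary.

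Under (I) and (II), far less regularity suffices. Let $\log^{(k)}$ be the $k$-th iterate of $t\mapsto\log(1+t)$.

* **(L′)** There are $\theta\in(0,1]$, $k\ge1$ and a Borel function $L\ge1$ with $\log^{(k)}L\in L^1(\mu)$ such that $d(Tx,Ty)\le L(x)d(x,y)^\theta$ for all $x,y$ in a set of full measure.

**Theorem C.** *Conditions (I), (II) and (L′) imply (1). Together with (A), they imply (3).*

Continuity alone does not suffice. The next theorem supplies the example missing in [HeLV].

**Theorem D.** *There is a continuous map of the middle-third Cantor set which preserves the Cantor measure, satisfies (I) and (II), and admits a non-increasing $\psi$ with*
$$\sum_n\psi(n)^\delta=\sum_n\mu(A_n)=\infty,\qquad \mu(R(\psi))=0 .$$

### Examples and scope

Theorems A and B apply to the three examples in [HLSW]. They also apply to the following systems with their smooth invariant measures, for which (M) is proved in the cited papers:

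* all ergodic toral automorphisms [Lin];
* time-one maps of smooth contact Anosov flows, including geodesic flows on compact negatively curved manifolds [Liv];
* finite-horizon planar Sinai billiard maps [Y].

The first case confirms the expectation in [PRS, §1] that their restriction on the targets can be removed. Theorem A further applies to all equilibrium states of Hölder potentials on mixing Axiom A basic sets [Bo], and to the SRB measures of Benedicks–Carleson Hénon maps [BY].

Our hypotheses do not formally contain every earlier result. For instance, [HLSW] allows full-branch piecewise linear maps whose slopes have no finite iterated-logarithmic moment. We also do not treat rectangular targets or subexponential mixing.

### Method

Second moments of return counts involve triple correlations, and we avoid estimating these. We cut time into slowly growing geometric blocks. On each block we shadow the orbit of $x$ by the orbit of an auxiliary point that is independent of the approximate position of $x$. The count then becomes a sum of finitely many martingales whose increments are centred counts for fixed targets.

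The coupling is in the spirit of Berkes and Philipp [BP], and separated geometric blocks appear in [DFL]. Bounding short returns by mixing follows Saussol [S]. Lemma 2(b) is an analogue of Cassels' scaling lemma, and Lemma 6 adapts the Gál–Koksma method [Ha, Lemma 1.5].

## 2. Preliminaries

The space $X$ has a bi-Lipschitz embedding into some $\mathbb R^s$. Hence an $r$-separated subset has at most $Cr^{-s}$ points when $r\le1$. For every $r$, it has at most $D$ points in any ball of radius $6r$, where $D$ depends only on $X$.

We use two standard consequences of the Besicovitch covering theorem, valid for every $\mu$ on these spaces [F, §§2.8–2.9]. For a Borel set $S$:

* $\mu(S\cap B(x,r))/\mu(B(x,r))\to1$ as $r\to0$, for almost every $x\in S$.
* The function $\mathcal M_S(x)=\sup_{r>0}\mu(S\cap B(x,r))/\mu(B(x,r))$ satisfies $\mu\{\mathcal M_S>t\}\le C\mu(S)/t$, with $C$ independent of $S$ and $t$.

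Define
$$\chi_{z,r}=\int_1^2\mathbf 1_{B(z,tr)}\,dt .$$
For $r>0$ this function is $1/r$-Lipschitz, equals $1$ on $B(z,r)$, and vanishes outside $B(z,2r)$. Also $\chi_{z,0}=0$.

**Lemma 1.** *If (II) holds, there are $C,\tau>0$ such that $|\operatorname{Cov}(f,g\circ T^n)|\le Ce^{-\tau n}\|f\|\sup|g|$ for all Lipschitz $f$ and bounded Borel $g$.*

*Proof.* Fix $n$ and $g$ with $|g|\le1$. Integrating (II) over level sets gives $|\operatorname{Cov}(\chi_{z,r},g\circ T^n)|\le C\gamma^n$. For $\ell\ge1$, let $\Theta(\ell)\le2$ be the supremum of $|\operatorname{Cov}(f,g\circ T^n)|$ over all $f$ with $|f|\le1$ and $\operatorname{Lip}f\le\ell$.

Given such an $f$, put $r=1/(4D\ell)$ and take a maximal $r$-separated set $\{z_i\}$. Then $1\le\sum_i\chi_{z_i,r}\le D$. The function $f_1=D^{-1}\sum_if(z_i)\chi_{z_i,r}$ satisfies
$$|f-f_1|\le1-\frac1D+2r\ell=1-\frac1{2D}=:\lambda,\qquad \operatorname{Lip}(f-f_1)\le\ell+\frac2r\le9D\ell .$$
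Since $\lambda\ge1/2$, we get $\Theta(\ell)\le C\ell^s\gamma^n+\lambda\Theta(18D\ell)$. Iterating $m$ times gives
$$\Theta(1)\le Cm(18D)^{sm}\gamma^n+2\lambda^m.$$
Take $m=\lfloor cn\rfloor$ with $c>0$ small. ∎

**Lemma 2.** *(a) For almost every $x$ there is $c(x)>0$ with $\mu(B(x,r))\ge c(x)r^{s+1}$ for all $r\le1$.*

*(b) Fix $\psi$. For almost every $x$, the convergence of $\sum_n\mu(B(x,t\psi(n)))$ does not depend on $t>0$.*

*Proof.* (a) The set where $\mu(B(x,2^{-m}))<2^{-(s+1)m}$ is covered by $C2^{sm}$ balls of radius $2^{-m}$ centred in it. Its measure is therefore at most $C2^{-m}$. Apply the Borel–Cantelli lemma.

(b) Fix $K$ and let $E=\{x:\sum_n\mu(B(x,\psi(n)))\le K\}$. Given $r>0$, take a maximal $r/2$-separated set $\{z_i\}$ and a Borel partition of $X$ into sets $P_i\subset B(z_i,r/2)$. Put $a_i=\mu(E\cap P_i)$. Then
$$\int_E\mu(E\cap B(x,2r))\,d\mu(x)\le\sum_{d(z_i,z_l)<3r}a_ia_l\le D\sum_ia_i^2\le D\int_E\mu(B(x,r))\,d\mu(x).$$
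Summing over $r=\psi(n)$ shows that $\sum_n\mu(E\cap B(x,2\psi(n)))<\infty$ for almost every $x\in E$.

At a density point of $E$, the ratio $\mu(E\cap B(x,r))/\mu(B(x,r))$ is bounded away from zero for $r>0$. Hence $\sum_n\mu(B(x,2\psi(n)))<\infty$ almost everywhere on $E$. Apply this for all $K\in\mathbb N$ and to all the functions $2^m\psi$, $m\in\mathbb Z$. ∎

From now until the end of §6, assume (M) and (L). Lipschitz functions are dense in $L^2(\mu)$, so $T$ is mixing. If $\mu\{x\}=p>0$, then $\mu(\{x\}\cap T^{-n}\{x\})$ lies in $\{0,p\}$ and tends to $p^2$, so $p=1$. In that case Theorem A is trivial and (A) fails. We may therefore assume that $\mu$ has no atoms. By compactness, $\sup_y\mu(B(y,r))\to0$ as $r\to0$.

Replacing $X_0$ by $\bigcap_{n\ge0}T^{-n}X_0$, we assume $TX_0\subset X_0$. Put $L_n=\prod_{i=0}^{n-1}L\circ T^i$, so that
$$d(T^nx,T^ny)\le L_n(x)d(x,y)\qquad(x,y\in X_0).$$
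Fix $\Lambda>\mu(\log L)$. By Birkhoff's theorem, $n^{-1}\log L_n\to\mu(\log L)$ almost everywhere.

**Lemma 3.** *For almost every $x$, we have $\mu(B(x,r))=O_x(|\log r|^{-5})$ as $r\to0$.*

*Proof.* Let $\rho=e^{-\tau n/4}$ and $u(n)=\mu(B(x,2e^{-\tau n/4}))$. For large $n$ we have $L_n(x)\le e^{\Lambda n}$. The function $\chi_{x,\rho}\cdot(\chi_{T^nx,\rho}\circ T^n)$ then equals $1$ on $X_0\cap B(x,\rho e^{-\Lambda n})$.

Choose an integer $K$ with $2e^{-\tau K/4}\le e^{-\tau/4-\Lambda}$. By (M),
$$u(Kn)\le u(n)\sup_y\mu(B(y,2\rho))+Ce^{-\tau n/2}.$$
Thus $w_i=K^{5i}u(K^i)$ satisfies $w_{i+1}\le w_i/2+1$ for large $i$, and so is bounded. Since $u$ is non-increasing, $u(n)=O_x(n^{-5})$. ∎

## 3. A variance bound at typical centres

Let $h_{z,r}$ denote one of two families:

* $\chi_{z,r}$, with $r\ge0$;
* if (A) holds, $\mathbf 1_{B(z,r)}$, with $0\le r\le2r_0$.

**Proposition 4.** *For almost every $z$ there is $V(z)<\infty$ such that, for every finite sequence of admissible radii $(t_n)$,*
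$$\operatorname{Var}_\mu\Big(\sum_nh_{z,t_n}\circ T^n\Big)\le V(z)\sum_n\mu(h_{z,t_n}).\tag{4}$$

*Proof.* For the first family set $\alpha=1$. Put $\rho_k=e^{-\alpha\tau k/(3s+6)}$ and
$$S_k=\{y:d(y,T^ky)<4\rho_k,\ \ \mu(B(y,10\rho_k))\le k^{-4}\}.$$
Take a maximal $\rho_k$-separated subset $\{z_i\}$ of $S_k$. By (M), and since the balls $B(z_i,2\rho_k)$ have bounded overlap,
$$\mu(S_k)\le\sum_i\mu\big(\chi_{z_i,\rho_k}\cdot\chi_{z_i,5\rho_k}\circ T^k\big)\le Dk^{-4}+C\rho_k^{-s-2}e^{-\tau k}\le Ck^{-4}.$$
The maximal inequality and the Borel–Cantelli lemma show that, for almost every $z$, we have $\mathcal M_{S_k}(z)\le k^{-2}$ for all large $k$.

Fix such a $z$ at which Lemmas 2(a) and 3 hold, and at which (A) holds if we are using the second family. Constants may now depend on $z$. Write $h_r=h_{z,r}$. For all large $k$,
$$\mu(B(z,12\rho_k))\le k^{-4}.\tag{5}$$
We claim that, for all large $k$ and all admissible $r,r'$, with $R=\max(r,r')$,
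$$\operatorname{Cov}(h_r,h_{r'}\circ T^k)\le Ck^{-2}\mu(h_R).\tag{6}$$

*Case 1: both radii are at least $\rho_k$.* For the first family, (M) bounds the covariance by $C\rho_k^{-2}e^{-\tau k}\le C\rho_k^{s+2}$.

For the second family put $u=e^{-\tau k/3}$. Replace each $\mathbf 1_{B(z,r)}$ by the $1/u$-Lipschitz function $u^{-1}\int_r^{r+u}\mathbf 1_{B(z,t)}\,dt$. By (A) and (M), the covariance is at most $Cu^\alpha+Cu^{-2}e^{-\tau k}\le C\rho_k^{s+2}$.

In both cases $\mu(h_R)\ge c(z)\rho_k^{s+1}$, so the covariance is at most $C\rho_k\mu(h_R)$.

*Case 2: $\min(r,r')<\rho_k\le R$.* Bound the covariance by $\mu(h_r\cdot h_{r'}\circ T^k)$, and increase the smaller radius to $\rho_k$. Case 1 and (5) give the bound
$$\mu(h_R)\mu(h_{\rho_k})+C\rho_k\mu(h_R)\le(k^{-4}+C\rho_k)\mu(h_R).$$

*Case 3: $R<\rho_k$.* If $h_r(y)h_{r'}(T^ky)>0$, then $y$ and $T^ky$ lie in $B(z,2\rho_k)$. By (5), $y\in S_k$. Since $h_R$ is an average of indicators of balls centred at $z$,
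$$\mu(h_r\cdot h_{r'}\circ T^k)\le\int_{S_k}h_R\,d\mu\le\mathcal M_{S_k}(z)\mu(h_R)\le k^{-2}\mu(h_R).$$

This proves (6). The covariance is always at most $\mu(h_R)$, so (6) holds for all $k\ge1$ after enlarging $C$. Now expand the variance, using $\mu(h_R)\le\mu(h_r)+\mu(h_{r'})$ and $\operatorname{Var}(h_r)\le\mu(h_r)$. This gives (4). ∎

## 4. Decoupling an orbit from its starting point

Enlarge the probability space so that it carries a point $x$ of law $\mu$ and variables $U_1,U_2,\dots$ uniform on $[0,1]^3$, all independent.

**Proposition 5.** *There exist $q\in\mathbb N$, $\eta>0$, a partition of $\mathbb N$ into blocks $I_j=[N_j,N_{j+1})$, finite Borel partitions $\mathcal Q_j$ of $X$, a filtration $(\mathcal F_j)$, and random points $Y_j$ with the following properties. Write $\eta_n=e^{-\eta n}$, and let $Q_j(x)$ be the cell of $\mathcal Q_j$ containing $x$.*

1. *$Q_j(x)$ is $\mathcal F_j$-measurable.*
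2. *$Y_j$ has law $\mu$, is independent of $\mathcal F_j$, and is $\mathcal F_{j+q}$-measurable.*
3. *Almost surely, for all large $j$ and all $n\in I_j$,*
$$\operatorname{diam}Q_j(x)\le\eta_n,\qquad d(T^nx,T^{n-N_j}Y_j)\le\eta_n .$$

*Proof.* The hypotheses and the conclusion survive a bi-Lipschitz change of metric, after decreasing $\eta$. So assume $X\subset\mathbb R^s$, with the maximum norm.

*Partitions.* Translate the dyadic grids by a single uniformly random vector in $[0,1]^s$. Let $G_m$ be the $8^{-m}$-neighbourhood of the boundaries of the cubes of side $2^{-m}$. The expected value of $\mu(G_m)$ is at most $2s4^{-m}$. We can therefore fix a translation with $\sum_m2^m\mu(G_m)<\infty$.

At most $C2^{sm}$ half-open cubes $P$ of side $2^{-m}$ meet $X$. For each, put
$$f_P=\min\big(1,\,8^m\operatorname{dist}(\cdot,\mathbb R^s\setminus P)\big).$$
Then $0\le f_P\le\mathbf 1_P$ and $\sum_P\mu(\mathbf 1_P-f_P)\le\mu(G_m)$. By (M),
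$$\sum_{P,P'}|\mu(P\cap T^{-n}P')-\mu(P)\mu(P')|\le4\mu(G_m)+C2^{(2s+6)m}e^{-\tau n}.\tag{7}$$
Put $\kappa=\tau/(2s+7)$. For $m=\lceil\kappa n\rceil$, the right side of (7) is at most $C2^{-m}$.

*Parameters.* Choose $\zeta\in(0,1)$ and then $q$ so that
$$e^{\Lambda\zeta}\le2^{\kappa/2},\qquad 2^{\kappa((1+\zeta)^q-1)}\ge2e^\Lambda .$$
Set $N_1=1$, $N_{j+1}=N_j+\lceil\zeta N_j\rceil$ and $\Delta_j=2^{-\lceil\kappa N_j\rceil}$. Since $N_{j+q}\ge(1+\zeta)^qN_j$,
$$e^{\Lambda N_j}\Delta_{j+q}\le\Delta_j.\tag{8}$$
Let $\mathcal Q_j$ be the partition of $X$ by the cubes of side $\Delta_j$. These partitions are nested, and we ignore null cells. Put
$$\mathcal F_j=\sigma(Q_j(x),U_1,\dots,U_{j-1}).$$

*Construction of $Y_j$.* Use the three coordinates of $U_j$ for the following three choices.

(a) Sample $x_j$ from $\mu(\,\cdot\mid Q_{j+q}(x))$. Then $x_j$ has law $\mu$, $Q_j(x_j)=Q_j(x)$, and $d(x_j,x)\le\Delta_{j+q}$.

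(b) Given $Q_j(x)=P$, the cell $Q_j(T^{N_j}x_j)$ equals $P'$ with probability $\mu(P\cap T^{-N_j}P')/\mu(P)$. Take a maximal coupling of this distribution with $(\mu(P'))_{P'}$, and apply its transition matrix to $Q_j(T^{N_j}x_j)$. This produces a cell $Q'_j$ that is independent of $Q_j(x)$ and has distribution $(\mu(P'))_{P'}$. By (7),
$$\mathbb P\big(Q'_j\ne Q_j(T^{N_j}x_j)\big)\le C\Delta_j.\tag{9}$$

(c) Sample $Y_j$ from $\mu(\,\cdot\mid Q'_j)$.

Then $Y_j$ has law $\mu$ and is independent of $Q_j(x)$. It is a function of $(Q_{j+q}(x),U_j)$, so it is $\mathcal F_{j+q}$-measurable. The pair $(Q_j(x),Y_j)$ is independent of $(U_1,\dots,U_{j-1})$, so $Y_j$ is independent of $\mathcal F_j$.

*Shadowing.* Almost surely, $x$ and all the points $x_j,Y_j$ lie in $X_0$. By (9) and the Borel–Cantelli lemma, $d(Y_j,T^{N_j}x_j)\le\Delta_j$ for large $j$. By (8) and Birkhoff's theorem, $d(T^{N_j}x,T^{N_j}x_j)\le\Delta_j$ for large $j$. Birkhoff's theorem also gives
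$$\log\frac{L_{N_{j+1}}(x)}{L_{N_j}(x)}=\big(\zeta\mu(\log L)+o(1)\big)N_j\le\Lambda\zeta N_j$$
for large $j$. Hence, for $n\in I_j$,
$$d(T^nx,T^{n-N_j}Y_j)\le2\Delta_je^{\Lambda\zeta N_j}\le2\cdot2^{-\kappa N_j/2}.$$
Since $n\le2N_j$, property 3 holds for any positive $\eta<(\kappa\log2)/4$. ∎

## 5. A conditional counting lemma

**Lemma 6.** *Let $(\mathcal F_j)$ be a filtration, let $q\ge1$, and let $I_1,I_2,\dots$ be consecutive finite intervals partitioning $\mathbb N$. For $n\in I_j$, let $\xi_n\in[0,1]$ be $\mathcal F_{j+q}$-measurable, and put $p_n=\mathbb E(\xi_n\mid\mathcal F_j)$. Suppose that*
$$\mathbb E\Big[\Big(\sum_{n\in J}(\xi_n-p_n)\Big)^2\Bigm|\mathcal F_j\Big]\le V_j\sum_{n\in J}p_n\qquad\text{for all }J\subset I_j,$$
*where $V_j$ is $\mathcal F_j$-measurable and $\sup_jV_j<\infty$ almost surely. Put $\Pi_N=\sum_{n\le N}p_n$. Then almost surely*
$$\sum_{n\le N}\xi_n=\Pi_N+O(\mathcal E(\Pi_N)).$$
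*In particular, almost surely $\sum\xi_n$ and $\sum p_n$ converge or diverge together.*

*Proof.* Multiplying the variables in block $j$ by $\mathbf 1_{\{V_j\le V\}}$ changes nothing on the event $\{\sup_jV_j\le V\}$. So we may assume that $V_j=V$ is constant. Since $\mathcal E$ is increasing, we may treat each residue class of $j$ modulo $q$ separately, setting the other $\xi_n$ to zero.

For integers $0\le u<v$ put
$$S(u,v)=\sum_n(\xi_n-p_n)\mathbf 1_{\{u<\Pi_n\le v\}}.$$
For $n\in I_j$ the indicator is $\mathcal F_j$-measurable. Moreover
$$\sum_np_n\mathbf 1_{\{u<\Pi_n\le v\}}\le v-u+1.$$
Taking expectations shows that the series defining $S(u,v)$ converges absolutely almost surely.

The contribution of block $j$ is $\mathcal F_{j+q}$-measurable and has conditional mean zero given $\mathcal F_j$. Different blocks in one residue class are therefore orthogonal. The hypothesis extends to $\mathcal F_j$-measurable random subsets $J$, because $I_j$ is finite. By Fatou's lemma,
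$$\mathbb E\,S(u,v)^2\le2V(v-u).$$

Let $\Gamma_k$ be the sum of $S(u,v)^2$ over all dyadic intervals $(u,v]\subset(0,2^k]$ of length at least $1$. Then $\mathbb E\Gamma_k\le2V(k+1)2^k$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $\Gamma_k\le k^{2+2\varepsilon}2^k$ for large $k$.

Each interval $(0,v]$ with $v\le2^k$ is a disjoint union of at most $k+1$ of these dyadic intervals. Thus $S(0,v)^2\le(k+1)\Gamma_k$, and so $S(0,v)=O(\mathcal E(v))$.

Let $\Sigma(v)=\sum_n\xi_n\mathbf 1_{\{\Pi_n\le v\}}$. Terms with $\Pi_n=0$ vanish almost surely, so each $\Sigma(v)$ is finite. If $(\Pi_N)$ is bounded, then $\sum\xi_n<\infty$ and we are done.

Otherwise $\sum_np_n\mathbf 1_{\{\Pi_n\le v\}}=v+O(1)$, so $\Sigma(v)=v+O(\mathcal E(v))$. When $v-1<\Pi_N\le v$, we have $\Sigma(v-1)\le\sum_{n\le N}\xi_n\le\Sigma(v)$. This proves the lemma. ∎

## 6. Proofs of Theorems A and B

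Fix one of the two families $h_{z,r}$. Let $V(z)$ be the least positive integer for which (4) always holds, with $V(z)=\infty$ if there is none. In each cell $Q$ of each $\mathcal Q_j$, choose a point $c(Q)$ minimising $V$. Put
$$c_j=c(Q_j(x)),\qquad y_n=T^{n-N_j}Y_j\quad(n\in I_j).$$
Then $V_j=V(c_j)$ is $\mathcal F_j$-measurable, and $V_j\le V(x)<\infty$ almost surely.

Let $t_n$, for $n\in I_j$, be admissible radii depending only on $c_j$. Given $\mathcal F_j$, the centre and radii are fixed and $Y_j$ has law $\mu$. By Proposition 4, Lemma 6 applies to
$$\xi_n=h_{c_j,t_n}(y_n),\qquad p_n=\mu(h_{c_j,t_n}).\tag{10}$$
By Proposition 5, almost surely
$$d(c_j,x)\le\eta_n,\qquad d(y_n,T^nx)\le\eta_n\qquad(n\in I_j,\ j\text{ large}).\tag{11}$$
The comparisons below use (11) and hold for all large $n$. The final conclusions involve only $x$, so by Fubini's theorem they hold $\mu$-almost everywhere.

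### Proof of Theorem A

Use $h=\chi$, and let $E$ be the right side of (2). By Lemma 3, $\sum_n\mu(B(x,7\eta_n))<\infty$ almost everywhere.

*Convergence.* Take $t_n=\psi(n)+2\eta_n$. Then $x\in A_n$ implies $\xi_n=1$. Also
$$p_n\le\mu\big(B(x,2\psi(n)+5\eta_n)\big)\le\mu(B(x,7\psi(n)))+\mu(B(x,7\eta_n)).$$
For almost every $x\notin E$ this is summable, by Lemma 2(b). Lemma 6 gives $\sum\xi_n<\infty$, so $x\notin R(\psi)$.

*Divergence.* Take $t_n=\psi(n)/4$ if $\psi(n)\ge8\eta_n$, and $t_n=0$ otherwise. Then $\xi_n>0$ implies
$$d(T^nx,x)<\psi(n)/2+2\eta_n<\psi(n).$$
For either value of $t_n$,
$$p_n\ge\mu(B(x,\psi(n)/8))-\mu(B(x,\eta_n)).$$
For almost every $x\in E$, Lemma 2(b) gives $\sum p_n=\infty$. Lemma 6 gives $\sum\xi_n=\infty$, so $x\in R(\psi)$. This proves (2).

*Zero–one law.* For $x\in X_0$, condition (L) and the invariance of $\mu$ give
$$\mu(B(Tx,L(x)r))\ge\mu(B(x,r)).$$
Applying Lemma 2(b) at $Tx$, we get $E\subset T^{-1}E$ up to a null set. By ergodicity, $\mu(E)\in\{0,1\}$.

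In the two special cases of the theorem, $\mu(B(x,r))\asymp_x\min(r,1)^\delta$ almost everywhere, by (I) or by Lebesgue differentiation. So (2) gives (1). ∎

### Proof of Theorem B

Use $h_{z,r}=\mathbf 1_{B(z,r)}$. Let $K$ be the common Lipschitz constant of the $r_n$, and put $e_n=\min(r_0,(K+2)\eta_n)$. Define $\xi_n^\pm$ and $p_n^\pm$ by (10), with the radii
$$t_n^\pm=\max(0,\,r_n(c_j)\pm e_n).$$
By (11),
$$\xi_n^-\le\mathbf 1_{\{d(T^nx,x)<r_n(x)\}}\le\xi_n^+ .$$

Both balls $B(c_j,t_n^\pm)$ contain $B(x,\max(0,r_n(x)-2e_n))$ and are contained in $B(x,r_n(x)+2e_n)$. By (A),
$$p_n^\pm=\mu(B(x,r_n(x)))+O_x(\eta_n^\alpha).$$
Thus $\sum_{n\le N}p_n^\pm=\Phi_N(x)+O(1)$ almost surely. Applying Lemma 6 to both sequences proves (3). ∎

## 7. Proof of Theorem C

By Lemma 1, (M) holds. Condition (L) was used only in Lemma 3, in Proposition 5, and in the zero–one step. Under (I), Lemma 3 and the zero–one step are immediate.

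Fix $b$ with $b\delta>1$, and with $b\alpha>1$ if (A) is assumed. The arguments of §6 then work with $\eta_n=n^{-b}$. So it suffices to prove Proposition 5 with this $\eta_n$.

Keep the grids, the constant $\kappa$, and the definitions of $\Delta_j,\mathcal Q_j,\mathcal F_j$. With $k$ as in (L′), now take
$$N_{j+1}=\max\big(N_j+1,\lfloor2^{\kappa N_j/(2b)}\rfloor\big),\qquad q=2k+3 .$$
For large $j$ and $n\in I_j$ we have $\Delta_j\le n^{-2b}$. The extra factor $n^{-b}$ absorbs the bi-Lipschitz constant.

Let $m=\lceil\kappa n\rceil$. For arbitrary Borel sets $F_P$, Lemma 1 applied to the functions $f_P$ gives
$$\sum_P|\mu(P\cap T^{-n}F_P)-\mu(P)\mu(F_P)|\le2\mu(G_m)+C2^{(s+3)m}e^{-\tau n}\le C2^{-m}.$$
Choose $x_j$ as in step (a). The last estimate says that the conditional law of $T^{N_j}x_j$ given $Q_j(x)$ is, on average, within $C\Delta_j$ of $\mu$ in total variation.

Replace steps (b) and (c) by a maximal coupling of that conditional law with $\mu$. Properties 1 and 2 hold as before. Almost surely, $Y_j=T^{N_j}x_j$ for all large $j$.

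Let $\exp^{(k)}$ be the $k$-fold exponential, and write $N=N_{j+1}$. By (L′) and the Borel–Cantelli lemma, almost surely $\max_{i<N}L(T^ix)\le\exp^{(k)}(N)$ for large $j$. Iterating (L′) gives
$$d(T^nx,T^nx_j)\le\big(\exp^{(k)}(N)\big)^N\,\Delta_{j+q}^{\,\theta^N}\qquad(n<N).$$
For large $i$ we have $N_{i+2}\ge e^{N_i}$, so $N_{j+q}\ge\exp^{(k+1)}(N)$. The right side is therefore at most $\Delta_j$ for large $j$. This proves property 3. ∎

## 8. Proof of Theorem D

We recode a Bernoulli shift so that, over a long range of scales, a close return almost always forces one and the same rare event.

Let $\Omega=\{0,1\}^{\mathbb N_0\times\mathbb N}$ carry the fair product measure $\mathbb P$. The coordinate $(t,i)$ is said to be at *time* $t$ on *track* $i$. Let $\sigma$ be the time shift.

A *word* is a map $w:\Omega\to\{0,1\}^{|w|}$ depending on finitely many coordinates. Call it *good* if, for each $p\le|w|$, its first $p$ digits are uniformly distributed and independent of $\sigma^p\omega$.

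*Fresh* tracks are the lowest-numbered tracks not yet used or reserved. A *buffer* of length $b$ consists of the time-$0$ bits of $b$ fresh tracks. Appending a buffer to a good word gives a good word.

### Construction

Partition $\mathbb N$ into consecutive finite intervals $K_1,K_2,\dots$ with
$$\sum_{k\in K_j}\frac1k\ge2^j.\tag{12}$$
Start with the empty word and $H_0=0$. We extend the word in stages $j=1,2,\dots$, keeping it good.

At the start of stage $j$, reserve $j$ fresh tracks and let $W_j\in\mathbb F_2^j$ be their time-$0$ bits. The current word is independent of $W_j$. Perform the following step for each $k\in K_j$ in turn.

**Step $k$.** Append a buffer of length $b_k$, obtaining a word $v_k$ of length $\ell_k$. Put $H_k=\lfloor2^{\ell_k}/k\rfloor$. Choose $b_k$ so large that $v_k$ depends only on times less than $\ell_k$, and
$$\ell_k2^{-b_k}\le k^{-2},\qquad H_k\ge2\max(H_{k-1},\ell_k+j).\tag{13}$$

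Call $n\ge1$ a *match* if $v_k(\sigma^n\omega)=v_k(\omega)$. Let $\nu(\omega)$ be the least match in $[\ell_k,H_k]$, if there is one. Let $U(\omega)\in\mathbb F_2^j$ be the time-$0$ bits of $j$ further fresh tracks. Append the $j$ digits
$$Z_k(\omega)=\begin{cases}U(\sigma^{\nu(\omega)}\omega)+W_j(\omega)&\text{if }\nu(\omega)\text{ exists},\\ U(\omega)&\text{otherwise.}\end{cases}$$

The new word is good. Given $\sigma^{\ell_k}\omega$, the triple $(v_k,W_j,U)$ is uniform. The existence of $\nu$ and the value of $U(\sigma^\nu\omega)$ are determined by $v_k(\omega)$ and $\sigma^{\ell_k}\omega$. Hence $(v_k,Z_k)$ is uniform given $\sigma^{\ell_k}\omega$.

The new word is also independent of $W_j$. Given all tracks other than those of $U$, the values $v_k,\nu,W_j$ are fixed and $Z_k$ is uniform. So $Z_k$ is independent of $(v_k,W_j)$, and $v_k$ was already independent of $W_j$.

**End of stage $j$.** Let $w$ be the current word. Choose $t\ge j$ so that $w$ depends only on the coordinates in
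$$\Gamma=\{0,\dots,t-1\}\times\{\text{tracks used so far}\}.$$
Since $w$ is uniform, each of its fibres in $\{0,1\}^\Gamma$ has $2^{|\Gamma|-|w|}$ elements. Labelling the elements of each fibre gives a word $w'$ such that $(w,w')$ is a bijection from $\{0,1\}^\Gamma$ onto $\{0,1\}^{|\Gamma|}$.

Append a buffer of length $t$, and then $w'$. The resulting word is uniform and depends only on times less than $t$. Every prefix reaching into $w'$ has length greater than $t$, so the word is good. It also determines $\omega|_\Gamma$.

### The map

The limit of these words is a continuous map $\pi:\Omega\to\{0,1\}^{\mathbb N}$ that sends $\mathbb P$ to the fair product measure. It is injective, because the sets $\Gamma$ exhaust the coordinates. Its image is compact and has full measure, so it is onto. Thus $\pi$ is a homeomorphism.

Identify $\{0,1\}^{\mathbb N}$ with the Cantor set by $(a_i)\mapsto\sum_i2a_i3^{-i}$, and put $T=\pi\sigma\pi^{-1}$. This map is continuous and preserves the Cantor measure $\mu$, which satisfies (I) with $\delta=\log2/\log3$.

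By goodness, the first $n$ digits of $x$ are independent of $T^nx$. Every ball lies between two unions of level-$n$ cylinders that differ by at most two cylinders. Therefore
$$|\mu(B\cap T^{-n}F)-\mu(B)\mu(F)|\le2^{1-n}\mu(F),$$
which is (II).

### The series diverge

For $k\in K_j$ and $H_{k-1}<n\le H_k$, put
$$\psi(n)=3^{-(\ell_k+j)}.$$
This function is non-increasing.

Suppose $H_k/2<n\le H_k$. By (13), $n>\max(H_{k-1},\ell_k+j)$. So $x$ and $T^nx$ share their first $\ell_k+j+1$ digits with probability $2^{-\ell_k-j-1}$. Hence
$$\mu(A_n)\ge2^{-\ell_k-j-1}=\tfrac12\psi(n)^\delta .$$
There are at least $2^{\ell_k}/(4k)$ such $n$. By (12), every stage contributes at least $1/8$ to each of $\sum\mu(A_n)$ and $\sum\psi(n)^\delta$. Both series diverge.

### The recurrence set is null

Consider step $k$. Any $n\ge1$ is a match with probability at most $2^{-b_k}$, because the buffers must agree. For $n\ge\ell_k$, the probability is exactly $2^{-\ell_k}$. For $\ell_k\le m<n$, the word $v_k(\omega)$ is independent of $\sigma^m\omega$, so
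$$\mathbb P(m\text{ and }n\text{ are matches})=2^{-\ell_k}\,\mathbb P(n-m\text{ is a match}).$$

Let $E_k$ be the event that there is a match less than $\ell_k$, or that there are two matches in $[\ell_k,2H_k]$. By (13),
$$\mathbb P(E_k)\le\ell_k2^{-b_k}+4H_k^22^{-2\ell_k}+2H_k\ell_k2^{-\ell_k-b_k}\le7k^{-2}.$$

Suppose that $\omega\notin E_k$ and $\pi(\omega)\in A_n$, where $H_{k-1}<n\le H_k$ and $k\in K_j$. Points of the Cantor set at distance less than $3^{-p}$ share their first $p$ digits. So $n$ is a match, and
$$Z_k(\sigma^n\omega)=Z_k(\omega).$$
Since $\omega\notin E_k$, this $n$ is the only match in $[1,2H_k]$, and $n\ge\ell_k$. Thus $\nu(\omega)=n$, and $\nu(\sigma^n\omega)$ does not exist. The last display now reads
$$U(\sigma^n\omega)=U(\sigma^n\omega)+W_j(\omega),$$
so $W_j(\omega)=0$.

Each stage covers only finitely many $n$. Consequently
$$\pi^{-1}R(\psi)\subset\limsup_kE_k\ \cup\ \limsup_j\{W_j=0\}.$$
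Since $\mathbb P(E_k)\le7k^{-2}$ and $\mathbb P(W_j=0)=2^{-j}$, both sets on the right are null. Hence $\mu(R(\psi))=0$. ∎
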